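\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\en}{\mathfrak e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\cc}{{}^\circ}
\newcommand{\av}[3]{[\,#1\,]_{#2,#3}}
\setlist[enumerate]{label={\rm(\arabic*$\cc$)},itemsep=2pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title{\bf Two-dimensional attractive gases:\\ Feynman--Kac-type formulas for arbitrary pair interactions}
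\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.-T. Chen represented the planar point interaction by a Feynman--Kac-type formula built from the Macdonald function $K_0$. We prove that the same formula holds for every weak limit of Schr\"odinger semigroups with attractive potentials in dimension two or three, with $K_0$ replaced by a positive $\beta$-superharmonic function, and that every such function occurs. The statement is false in all higher dimensions. In the plane, the formula extends to any number of particles, with arbitrary masses and arbitrary pair interactions from this class. The underlying diffusion has infinite lifetime and solves its SDE from every initial configuration. Moreover, the many-body semigroups converge as soon as the two-body semigroups do, without any assumption on the shape, range or scaling of the potentials. For equal masses, the $N$-body binding energy is at most $\e^{CN}$ times the two-body one, with a universal constant $C$.
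\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper constructs stochastic path integrals for the Hamiltonians
\begin{equation}\label{H}
-\sum_{j=1}^N\frac{1}{2m_j}\Delta_{z_j}-\sum_{j<k}V_{jk}(z_k-z_j),\qquad z_j\in\Cx,\quad V_{jk}\geq 0,
\end{equation}
and for all of their singular limits. One such limit is the delta-Bose gas. We first recall what is known in that case and then describe the results.

\subsection{The two-dimensional delta-Bose gas}
For $\beta>0$, let $\Delta_\beta$ be the unique self-adjoint extension of the Laplacian on $C_c^\infty(\Cx\setminus\{0\})$ that has the eigenvalue $\beta$ \cite{AGHH}. Since points are polar, the classical Feynman--Kac formula does not apply to $P^\beta_t=\e^{t\Delta_\beta}$. Chen \cite[Theorem~2.10]{C:BES} proved that
\begin{equation}\label{Chen}
P^\beta_tf(z)=\E_z\left[\frac{\e^{\beta t}K_0(\sqrt\beta|z|)}{K_0(\sqrt\beta|X_t|)}f(X_t)\right],\qquad z\neq0,
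\end{equation}
together with an extension to $z=0$. Here $\{X_t\}$ is a skew-product diffusion whose radial part comes from Donati-Martin and Yor \cite{DY}. Time-inhomogeneous relatives of $\{X_t\}$ are studied in \cite{CM,Mian}. For one center in $\R^3$, see Fitzsimmons and Li \cite{FL} and Nakashima \cite{Nak}.

The $N$-body delta-Bose gas was constructed in \cite{DFT,DR}. It is obtained in \cite{GQT,GH,C:DBG} as a limit of Schr\"odinger operators in which a fixed profile is rescaled and multiplied by a logarithmically tuned coupling constant. Chen \cite{C:series} extended \eqref{Chen} to this model. His formula uses a sum of Macdonald functions, integrals against local times, and a diffusion defined up to a lifetime, and it holds for initial configurations of distinct points. Recently, Frank and Seiringer \cite{FrS} proved that the ratio of the $N$-body and two-body binding energies of this model is $\e^{(c+o(1))N}$, with an explicit $c>0$.

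\subsection{Overview of main results}
The formulas just recalled rest on the solvability of the point interaction. We show that attraction alone is enough.

Theorem~\ref{thm:1} concerns the relative motion of two particles. In dimensions two and three, every weak limit of semigroups $\e^{t(\Delta+V_n)}$ with $V_n\geq0$ satisfies \eqref{Chen} with $K_0(\sqrt\beta|\cdot|)$ replaced by a function $h>0$ such that $\Delta h\leq\beta h$. Conversely, each such $h$ defines a limit. The limits also have a description that does not mention approximations.

Theorem~\ref{thm:2}, the main result, concerns $N$ particles in the plane. It gives a Feynman--Kac-type formula for every limit of the semigroups of \eqref{H}. It also shows that two-body convergence implies $N$-body convergence, to a limit that depends only on the two-body limits. Theorem~\ref{thm:3} bounds the binding energy uniformly over all attractive interactions, with the optimal order in $N$. Section~\ref{sec:limits} shows that the restrictions on the sign and on the dimension cannot be removed.

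The proofs start from two estimates for $K_0$ that are preserved under translations and positive superpositions, and hence hold for every $h$. The second one says that in the plane, $\nabla\log h$ has average size at most $1/(r\log r^{-1})$ on any small disc of radius $r$. Conjugating the $N$-body operator by a product of such functions leaves a potential of size $1/(r\log r^{-1})^2$. This potential lies in the Kato class of the transformed diffusion, uniformly over the interactions, because $\int_{0+}\mathrm dr/(r\log^2r)<\infty$.

Several ingredients are due to others. Defining singular interactions through their ground states goes back to Albeverio, H\o egh-Krohn and Streit \cite{AHS}. Heat kernel estimates through such weights appear in \cite{MS,IKO}, and for products of powers of interparticle distances in \cite{BKM}. A product weight for the delta-Bose gas was proposed by Chen \cite[Remark~2.3]{C:BES}. The absence of collapse for three planar bosons was discussed by Bruch and Tjon \cite{BT}.

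\medskip
\noindent{\bf Organization.} Section~\ref{sec:main} states the results. Section~\ref{sec:weights} studies the weights, and Section~\ref{sec:diff} the diffusions and their stability. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:FK}. Section~\ref{sec:other} contains the proofs of Theorem~\ref{thm:3} and Proposition~\ref{prop:sharp}.

\medskip
\noindent{\bf Frequently used notation.} Functions are real-valued, and $\Cx$ is identified with $\R^2$. Infima of functions are essential infima. We write
\[
\av{f}{p}{B}=\Big(\frac1{|B|}\int_B|f|^p\dd x\Big)^{1/p},\qquad \ell(r)=\log(\e/r),\quad 0<r\leq1.
\]
The function $r\ell(r)$ increases to $1$ on $(0,1]$. The {\bf binding energy} of a self-adjoint semigroup $T=\{T_t\}$ is $\en(T)=\log\|T_1\|$, and $\en(V)$ denotes that of $\e^{t(\Delta+V)}$. Convergence of semigroups means convergence in $L^2(\mathrm dx)$ for every $t>0$, in the weak or strong operator topology. Finally, $\varrho_\vep$ is a standard mollifier supported in $B(0,\vep)$, and constants $C$ may change from line to line.

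\section{Formulations of main results}\label{sec:main}
\subsection{The interactions and the diffusions}
\begin{defi}
A family $T=\{T_t\}_{t>0}$ of bounded operators on $L^2(\R^d)$ is an {\bf attractive interaction} if $\e^{t(\Delta+V_n)}\to T_t$ weakly for some sequence of nonnegative $V_n\in L^\infty(\R^d)$.
\end{defi}

No uniform bound on the $V_n$ is assumed, nor is $T$ assumed to be a semigroup. For $\beta\geq0$, let $\cS_\beta$ be the set of nonzero, nonnegative $h\in L^1_{\rm loc}$ such that the distribution
\[
\mu_h=\beta h-\Delta h
\]
is a nonnegative measure. We use the usual lower semicontinuous version of $h$, with values in $(0,\infty]$.

We call $\Psi\in L^2_{\rm loc}(\R^D)$ {\bf $\kappa$-admissible} if $0<\av{\Psi}{2}{B}\leq\kappa\inf_B\Psi$ for all balls $B$ of radius at most $1$, and {\bf admissible} if this holds for some $\kappa$. In this case, set $m(\mathrm dx)=\Psi(x)^2\dd x$ and
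\[
\cE^\Psi(u,v)=\int\nabla u\cdot\nabla v\dd m,\qquad \cF^\Psi=\{u\in H^1_{\rm loc};\ u,|\nabla u|\in L^2(m)\}.
\]
Admissibility is the local Muckenhoupt $A_1$ condition for $\Psi^2$, and the next proposition collects known consequences of it (Section~\ref{sec:known}).

\begin{prop}\label{prop:diff}
Let $\Psi$ be $\kappa$-admissible. Then $C_c^\infty$ is dense in $\cF^\Psi$, and $(\cE^\Psi,\cF^\Psi)$ is the Dirichlet form of a diffusion $(\{X_t\},\PP^\Psi_x)$ that starts from every $x\in\R^D$ and has infinite lifetime. Its transition density $k_t$ with respect to $m$ is symmetric and jointly continuous. For $0<t\leq t_1$ and $C=C(D,\kappa,t_1)$,
\begin{equation}\label{gauss}
\frac{\e^{-C|x-y|^2/t}}{C\,m(B(x,\sqrt t))}\leq k_t(x,y)\leq\frac{C\,\e^{-|x-y|^2/(Ct)}}{m(B(x,\sqrt t))}.
\end{equation}
\end{prop}

In particular, $\PP^1_x$ is the law of Brownian motion with generator $\Delta$.

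\subsection{The Feynman--Kac-type formula for the relative motion}
\begin{thm}\label{thm:1}
Let $d\in\{2,3\}$. Every $h\in\cS_\beta$ is admissible, and the following conditions on a family $T$ of bounded operators on $L^2(\R^d)$ are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $T$ is an attractive interaction.
\item There are $\beta\geq0$ and $h\in\cS_\beta$ such that, for all $t>0$ and $f\in L^2$,
\begin{equation}\label{FK2}
T_tf(z)=\E^h_z\left[\frac{\e^{\beta t}h(z)}{h(X_t)}f(X_t)\right]\quad\text{for a.e. }z.
\end{equation}
\item $T$ is a strongly continuous self-adjoint semigroup, $T_tf\geq\e^{t\Delta}f$ for $f\geq0$, and there is $\beta\geq0$ such that, for all $t>0$, $a\in\R^d$ and compactly supported $f\in L^2$,
\begin{equation}\label{davies}
\langle\e^{a\cdot z}f,T_t(\e^{-a\cdot z}f)\rangle\leq\e^{(\beta+|a|^2)t}\|f\|_2^2.
\end{equation}
\end{enumerate}
Under these conditions, \eqref{FK2} holds for some $h\in\cS_\beta$ if and only if $\beta\geq\en(T)$. Moreover, every sequence of attractive interactions with bounded binding energies has a subsequence converging strongly to an attractive interaction.
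\end{thm}

When \eqref{FK2} holds, we say that $(\beta,h)$ {\bf represents} $T$. Inequality \eqref{davies} is a locality condition of Davies--Gaffney type.

\begin{eg}\label{eg}
Let $\beta>0$, let $\mu\neq0$ be any finite measure, and let $h=(\beta-\Delta)^{-1}\mu\in L^2$. The potentials \eqref{moll} below vanish at distance more than $\vep$ from the support of $\mu$, and their semigroups converge strongly to $T$. Hence the generator of $T$ extends the Laplacian on $C_c^\infty(\R^d\setminus\operatorname{supp}\mu)$. By \eqref{FK2}, it has the eigenfunction $h$ with eigenvalue $\beta$. For $d=2$ and $\mu=2\pi\delta_0$, the generator is therefore $\Delta_\beta$, and \eqref{FK2} is \eqref{Chen}. Other measures give interactions carried by many centers, by Cantor sets, or by curves in $\R^3$.
\end{eg}

\subsection{The Feynman--Kac-type formula for many particles}
Fix finitely many unit vectors $a_\bi\in\R^N$, $\bi\in I$, no two of them parallel, and set
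\[
\pi_\bi x=\sum_{j=1}^Na_{\bi,j}x_j\in\Cx,\qquad x\in\Cx^N.
\]
We consider the operators $\Delta+\sum_\bi V_\bi\circ\pi_\bi$. The substitution $x_j=\sqrt{2m_j}\,z_j$ brings the negative of \eqref{H} to this form. Coordinate vectors $a_\bi$ correspond to external potentials. Given $h_\bi\in\cS_{\beta_\bi}(\Cx)$, define
\begin{gather}
\Psi=\prod_{\bi}h_\bi\circ\pi_\bi,\qquad
W=\sum_\bi\beta_\bi+\sum_{\bi\neq\bj}\nabla\log(h_\bi\circ\pi_\bi)\cdot\nabla\log(h_\bj\circ\pi_\bj),\label{PsiW}\\
A_t=\int_0^tW(X_s)\dd s,\notag
\end{gather}
where the last sum is over ordered pairs. Since $X_s$ has a density for $s>0$, such integrands need only be defined almost everywhere.

\begin{thm}\label{thm:2}
For $\bi\in I$, let $T^\bi$ be an attractive interaction on $\Cx$, represented by $(\beta_\bi,h_\bi)$.
\begin{enumerate}
\item The function $\Psi$ is admissible. Under $\PP^\Psi_x$, the integral $\int_0^t(|W|+|\nabla\log\Psi|)(X_s)\dd s$ has exponential moments of all orders, bounded in $x$. For every $x\in\Cx^N$,
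\begin{equation}\label{SDE}
X_t=x+2\int_0^t\nabla\log\Psi(X_s)\dd s+\sqrt2\,\mathsf B_t,\qquad t\geq0,
\end{equation}
where $\mathsf B$ is a standard Brownian motion in the filtration of $X$.
\item The formula
\begin{equation}\label{FKN}
Q_tf(x)=\E^\Psi_x\left[\frac{\e^{A_t}\Psi(x)}{\Psi(X_t)}f(X_t)\right]
\end{equation}
defines a strongly continuous self-adjoint semigroup on $L^2(\Cx^N)$. It depends on the $T^\bi$ but not on the pairs representing them. For any nonnegative $V_{\bi,n}\in L^\infty(\Cx)$, with $V_n=\sum_\bi V_{\bi,n}\circ\pi_\bi$,
\begin{equation}\label{univ}
\e^{t(\Delta+V_{\bi,n})}\to T^\bi_t\text{ weakly for all }\bi\quad\Longrightarrow\quad\e^{t(\Delta+V_n)}\to Q_t\text{ strongly}.
\end{equation}
Every weak limit of semigroups $\e^{t(\Delta+V_n)}$ of this kind has the form \eqref{FKN}.
\item For $t>0$ and $f\in L^2\cup L^\infty$, the function $\E^\Psi_x[\e^{A_t}f(X_t)/\Psi(X_t)]$, which extends $Q_tf/\Psi$ to $\{\Psi=\infty\}$, is finite and continuous on $\Cx^N$. Suppose that $h_{\bi,n}>0$ solve $(\Delta+V_{\bi,n})h_{\bi,n}=\beta_\bi h_{\bi,n}$ and converge to $h_\bi$ in $L^1_{\rm loc}$; such sequences always exist. Then, with $\Psi_n=\prod_\bi h_{\bi,n}\circ\pi_\bi$, for all $x_n\to x$ and all bounded continuous $F$ on $C([0,t],\Cx^N)$,
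\begin{equation}\label{path}
\lim_{n\to\infty}\frac1{\Psi_n(x_n)}\E^1_{x_n}\Big[\e^{\int_0^tV_n(X_s)\dd s}F(X)\Big]=\E^\Psi_x\left[\frac{\e^{A_t}}{\Psi(X_t)}F(X)\right].
\end{equation}
\item For every $\lambda\geq\en(Q)$, and for no smaller $\lambda$, there is an admissible $\Phi\in\cS_\lambda(\Cx^N)$, locally comparable to $\Psi$, such that
\begin{equation}\label{ground}
Q_tf(x)=\E^\Phi_x\left[\frac{\e^{\lambda t}\Phi(x)}{\Phi(X_t)}f(X_t)\right]\quad\text{for a.e. }x,\qquad t>0,\ f\in L^2.
\end{equation}
\end{enumerate}
\end{thm}

Formula \eqref{FKN} is explicit in the two-body data, while \eqref{ground} has exactly the form of \eqref{Chen}. When the masses are equal and every $T^\bi$ is $P^\beta$, \eqref{univ} identifies $Q$ with the delta-Bose semigroup of \cite{GQT}. In that case (1$\cc$) and (3$\cc$) allow initial configurations with any number of coinciding particles. We make no claim on uniqueness among all solutions of \eqref{SDE}.

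\subsection{Binding energies and the range of validity}\label{sec:limits}
By {\bf equal masses} we mean that $I=\{(j,k);1\leq j<k\leq N\}$ and $\pi_{(j,k)}x=(x_k-x_j)/\sqrt2$.

\begin{thm}\label{thm:3}
There is a universal constant $C$ such that, for equal masses, all $N\geq2$ and all attractive interactions $T^\bi$ on $\Cx$,
\[
\en(Q)\leq\e^{CN}\max_\bi\en(T^\bi).
\]
\end{thm}

By \cite[Theorem~1]{FrS}, the exponential order is attained by point interactions. We do not determine the best $C$.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item For every $d\geq4$, there is an attractive interaction on $\R^d$ that is not a semigroup. In particular, it has no representation \eqref{FK2}.
\item There are bounded, sign-changing potentials on $\Cx$ whose two-body semigroups are contractions, while their three-body binding energies for equal masses tend to infinity.
\end{enumerate}
\end{prop}

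The many-body results also fail for particles in $\R^3$. A bounded, compactly supported $V\geq0$ at the threshold of binding has $\en(V)=0$, but it binds three particles by the Efimov effect \cite{Sob}. So the potentials $n^2V(n\,\cdot)$ behave as in (2$\cc$).

\section{Superharmonic weights}\label{sec:weights}
In Sections~\ref{sec:weights}--\ref{sec:FK} we treat two cases together. The {\bf planar case} is the setting of \eqref{PsiW}, with $D=2N$. It includes $N=1$, $\Psi=h$ and $W=\beta$. The {\bf spatial case} is $D=3$, $\Psi=h\in\cS_\beta(\R^3)$ and $W=\beta$; there we assert nothing about $\nabla\log\Psi$. Estimates are stated for $\beta,\beta_\bi\leq1$. Brownian scaling removes this restriction from the qualitative conclusions.

Let $\Psi$ be $\kappa$-admissible. If $B,B'$ are unit balls with centers at distance at most $1$, then $\inf_B\Psi\leq\av{\Psi}{2}{B\cap B'}\leq C\kappa\inf_{B'}\Psi$. Chaining gives $\av{\Psi}{2}{B}\leq C\e^{CR}\inf_B\Psi$ for balls of any radius $R$. Hence, with $C=C(D,\kappa)$ and $0<r\leq R$,
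\begin{equation}\label{volume}
m(B(x,R))\leq C\e^{CR}(R/r)^Dm(B(x,r)),\qquad\Psi(x)^{-2}\leq\frac{C\e^{C|x|}}{m(B(0,1))}\quad\text{a.e.}
\end{equation}

\subsection{One factor}
Part (1$\cc$) of the next lemma is the classical weak Harnack inequality. The logarithms in (2$\cc$) are special to the plane.

\begin{lem}\label{lem:key}
Let $h\in\cS_1(\R^d)$, and let $B$ be a ball of radius $r\leq1$.
\begin{enumerate}
\item $\av{h}{p}{B}\leq C(p)\inf_Bh$ for $1\leq p<\infty$ if $d=2$, and for $1\leq p<3$ if $d=3$.
\item If $d=2$, then with universal constants $C,C_0,c_0>0$,
\begin{align}
\av{\nabla h}{3/2}{B}&\leq\frac{C}{r\ell(r)}\inf_Bh,\label{grad}\\
\av{h}{p}{B}&\leq C_0^{1/p}\inf_Bh,\qquad1\leq p\leq c_0\ell(r).\label{highp}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Let $G(z)=K_0(|z|)$ if $d=2$, and $G(z)=\e^{-|z|}/|z|$ if $d=3$. The Riesz decomposition reads $h=\int G(\cdot-y)\nu(\mathrm dy)+h_0$, where $\nu\geq0$, $h_0\geq0$ and $\Delta h_0=h_0$. In each inequality, the left side is subadditive in $h$ by Minkowski's inequality, and the right side is superadditive. So it suffices to treat $h_0$ and $G$ on an arbitrary ball $B=B(a,r)$.

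Let $d=2$. Harnack's inequality and the interior gradient estimate give $|\nabla h_0|\leq Ch_0$. The asymptotics of $K_0$ and $K_1=-K_0'$ give $|\nabla\log G|\leq C/(r\ell(r))$ on $\{|z|\geq r\}$. Thus for $h_0$, and for $G$ when $|a|\geq2r$, the logarithm has gradient at most $C/(r\ell(r))$ and oscillation at most $C/\ell(r)$ on $B$. All the inequalities follow in these cases.

If $|a|<2r$, then $B\subset B(0,3r)$ and $\inf_BG\geq K_0(3r)\geq\ell(r)/C$. Since $|\nabla G(z)|\leq1/|z|$, we get \eqref{grad}, and also
\[
\frac{G(z)}{K_0(3r)}\leq1+\frac C{\ell(r)}\log\frac{3r}{|z|}\leq\Big(\frac{3r}{|z|}\Big)^{C/\ell(r)},\qquad z\in B.
\]
The first bound gives (1$\cc$). The second gives \eqref{highp} with $c_0=1/C$, because the average of $3r/|z|$ over $B$ is at most $6$.

For $d=3$, use $|\nabla\log G|\leq2/r$ on $B$ if $|a|\geq2r$, and $G(z)\leq C(r/|z|)\inf_BG$ on $B$ otherwise.
\end{proof}

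\begin{lem}\label{lem:cone}
Let $d\in\{2,3\}$ and $\beta\geq0$.
\begin{enumerate}
\item The set $\{h\in\cS_\beta;\int_{B(0,1)}h=1\}$ is compact in $W^{1,1}_{\rm loc}$.
\item If $0\leq V\in L^\infty$ and $\beta\geq\en(V)$, then $(\Delta+V)h=\beta h$ has a positive solution. Any positive solution belongs to $\cS_\beta$ and to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\nabla\log h$ is bounded.
\item If $h\in\cS_\beta$, then $h_\vep=\varrho_\vep*h$ solves $(\Delta+V_\vep)h_\vep=\beta h_\vep$, where
\begin{equation}\label{moll}
V_\vep=\frac{\varrho_\vep*\mu_h}{\varrho_\vep*h}
\end{equation}
is smooth, nonnegative and bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(1$\cc$) By Lemma~\ref{lem:key} and \eqref{volume}, the set is bounded in $L^2_{\rm loc}$. Since $\int\chi\dd\mu_h=\int h(\beta\chi-\Delta\chi)$ for $\chi\in C_c^\infty$, the signed measures $\Delta h$ are locally bounded in total variation. On a ball, write $h$ as the Newtonian potential of a restriction of $\Delta h$ plus a harmonic function. Both parts are relatively compact in $W^{1,1}_{\rm loc}$, the first because the Newtonian kernel belongs to $W^{1,1}_{\rm loc}$. The set is clearly closed.

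(2$\cc$) Existence is the Allegretto--Piepenbrink theorem \cite[Theorem~C.8.1]{Simon}. The rest follows from $\mu_h=Vh$, interior estimates and Harnack's inequality.

(3$\cc$) Only boundedness needs proof. By Lemma~\ref{lem:key}, $|\Delta h_\vep(z)|\leq C(\vep)\av{h}{1}{B(z,\vep)}\leq C(\vep)\inf_{B(z,\vep)}h\leq C(\vep)h_\vep(z)$.
\end{proof}

\subsection{Products}
Set $U=|W|+|\nabla\log\Psi|$ in the planar case and $U=|W|$ in the spatial case.

\begin{lem}\label{lem:prod}
\begin{enumerate}
\item With constants depending only on the vectors $a_\bi$, the function $\Psi$ is $\kappa$-admissible, and for all balls $B$ of radius $r\leq1$,
\begin{equation}\label{morrey}
\int_BU\dd m\leq\frac{C\,m(B)}{r^2\ell(r)^2}.
\end{equation}
\item Let $h_{\bi,n}\to h_\bi$ in $L^1_{\rm loc}$, all these functions being in $\cS_{\beta_\bi}$, and define $\Psi_n,W_n$ accordingly. Then $\Psi_n\to\Psi$ in $L^2_{\rm loc}$. Also, $W_n\Psi_n^2\to W\Psi^2$ and $\Psi_n^2\nabla\log\Psi_n\to\Psi^2\nabla\log\Psi$ in $L^1_{\rm loc}$.
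\end{enumerate}
\end{lem}

\begin{proof}
The spatial case follows from Lemma~\ref{lem:key} (1$\cc$) with $p=5/2$. In the planar case, $\pi_\bi B$ is a disc of radius $r$, and the image under $\pi_\bi$ of the uniform distribution on $B$ has density at most $Cr^{-2}$. H\"older's inequality and Lemma~\ref{lem:key} (1$\cc$) give
\begin{equation}\label{RH}
\av{\Psi}{p}{B}\leq C(p)\prod_\bi\inf_{\pi_\bi B}h_\bi\leq C(p)\inf_B\Psi,\qquad1\leq p<\infty.
\end{equation}
For $\bi\neq\bj$, the map $(\pi_\bi,\pi_\bj)$ is onto $\Cx^2$. So the image of the uniform distribution under this map has density at most $Cr^{-4}$ on $\pi_\bi B\times\pi_\bj B$. The average of a product is thus bounded by a constant times the product of the averages, and \eqref{grad} yields
\begin{equation}\label{U32}
\av{U}{3/2}{B}\leq Cr^{-2}\ell(r)^{-2}.
\end{equation}
H\"older's inequality, \eqref{U32} and \eqref{RH} with $p=6$ prove \eqref{morrey}.

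In (2$\cc$), Lemma~\ref{lem:cone} (1$\cc$) shows that $h_{\bi,n}\to h_\bi$ in $W^{1,1}_{\rm loc}$. So all the functions concerned converge locally in measure. They are locally uniformly integrable by \eqref{RH} and \eqref{U32}.
\end{proof}

\section{The diffusions: additive functionals and stability}\label{sec:diff}
\subsection{Proof of Proposition~\ref{prop:diff}}\label{sec:known}
We recall the standard argument; see \cite{FKS}. Let $M$ be the maximal operator and $B$ a ball of radius $r\leq R$. Admissibility gives $M(\Psi^2\mathbf 1_B)\leq C(R)\Psi^2$ a.e. on $B$. By the inequality $\int(Mg)^2w\leq C\int g^2Mw$ of \cite{FeS}, $g\mapsto M(g\mathbf 1_B)$ is bounded on $L^2(B,m)$. Mollifications are dominated by maximal functions, so cutting off and mollifying shows that $C_c^\infty$ is dense in $\cF^\Psi$. Also, $u$ differs from its Lebesgue mean over $B$ by at most $CrM(|\nabla u|\mathbf 1_B)$ on $B$, so
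\begin{equation}\label{poincare}
\inf_{c\in\R}\int_B(u-c)^2\dd m\leq C(R)\,r^2\int_B|\nabla u|^2\dd m.
\end{equation}
Thus $\cE^\Psi$ is a regular, strongly local Dirichlet form, and its intrinsic metric is the Euclidean one.

For such forms we use the following results of Sturm \cite{Sturm}; see also \cite[Section~2]{HS}. Volume doubling and \eqref{poincare} for radii up to $R$ imply that a continuous heat kernel exists and satisfies \eqref{gauss} for $t\leq R^2$. They also imply interior H\"older estimates for bounded solutions of the heat equation. All constants depend only on those in the two hypotheses. Finally, the semigroup is conservative if volumes grow at most exponentially. By \eqref{volume}, these results apply.

Summing \eqref{gauss} over annuli and using \eqref{volume}, we get, for $t\leq t_1$ and $a>0$,
\begin{equation}\label{moments}
\E^\Psi_x[|X_t-x|^4]\leq Ct^2,\qquad\E^\Psi_x[\e^{a|X_t-x|}]\leq C(a).
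\end{equation}
So the Markov process with kernel $k_t$ has continuous paths from every starting point. It is Feller, and hence strong Markov.\qed

\subsection{The additive functional}
\begin{lem}\label{lem:kato}
With constants depending only on the vectors $a_\bi$ and on $p,t_1$,
\[
\sup_x\E^\Psi_x\Big[\int_0^tU(X_s)\dd s\Big]\leq\frac C{\ell(t)}\quad(t\leq1),\qquad\sup_x\E^\Psi_x\Big[\e^{p\int_0^{t_1}U(X_s)\dd s}\Big]\leq C.
\]
\end{lem}

\begin{proof}
For $s\leq1$, cover $\R^D$ with bounded overlap by balls $B_j$ of radius $\sqrt s$. By \eqref{gauss} and \eqref{volume}, $\sum_jm(B_j)\sup_{y\in B_j}k_s(x,y)\leq C$. So \eqref{morrey} gives $\E^\Psi_x[U(X_s)]\leq C/(s\,\ell(\sqrt s)^2)$. The integral of the right side over $(0,t)$ is $2C/\ell(\sqrt t)$, which proves the first bound. The second follows from Khas'minskii's lemma \cite[Lemma~B.1.2]{Simon} and the Markov property.
\end{proof}

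The first bound says that $W$ is in the Kato class of $\cE^\Psi$. By \cite{AM,SV}, such a potential is form bounded with relative bound zero, and
\[
S_tg(x)=\E^\Psi_x[\e^{A_t}g(X_t)]
\]
is the self-adjoint semigroup on $L^2(m)$ of the closed form $\cE^\Psi(u,u)-\int Wu^2\dd m$ on $\cF^\Psi$. Multiplication by $\Psi$ is unitary from $L^2(m)$ to $L^2(\mathrm dx)$. Hence $Q_tf=\Psi S_t(f/\Psi)$, which is \eqref{FKN}, is the semigroup of the closed form
\begin{equation}\label{form}
q(\Psi u)=\int(|\nabla u|^2-Wu^2)\Psi^2\dd x,\qquad u\in\cF^\Psi,
\end{equation}
and $\Psi C_c^\infty$ is a core. By symmetry, $\|Q_t\|\leq\sup_xS_t1(x)$, which Lemma~\ref{lem:kato} bounds uniformly in the $h_\bi$.

\subsection{Stability}
\begin{prop}\label{prop:stab}
In the setting of Lemma~\ref{lem:prod} {\rm(2$\cc$)}, let $x_n\to x$ and $t>0$. Then the law of
\[
\xi_n=\Big(X,\ \int_0^\cdot W_n(X_s)\dd s,\ \int_0^\cdot\nabla\log\Psi_n(X_s)\dd s,\ \frac1{\Psi_n(X_t)}\Big)\quad\text{on }[0,t]
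\]
under $\PP^{\Psi_n}_{x_n}$ converges to that of the corresponding variable $\xi$ under $\PP^\Psi_x$. For bounded continuous $F$,
\begin{equation}\label{stab}
\E^{\Psi_n}_{x_n}\left[\frac{\e^{\int_0^tW_n(X_s)\dd s}}{\Psi_n(X_t)}F(X)\right]\longrightarrow\E^\Psi_x\left[\frac{\e^{A_t}}{\Psi(X_t)}F(X)\right],
\end{equation}
and the associated semigroups $Q^n$ converge strongly to $Q$.
\end{prop}

\begin{proof}
Write $m_n=\Psi_n^2\dd x$. Since $m_n(B(0,1))\to m(B(0,1))>0$, the bounds \eqref{gauss}, \eqref{volume} and \eqref{moments} are uniform in $n$.

\smallskip\noindent{\sc Step 1.} The heat kernels $k^n$ are locally bounded and equicontinuous on $(0,\infty)\times\R^{2D}$. Let $k'$ be a locally uniform limit along a subsequence. For $g\in C_c$ and $\lambda>0$, the resolvents
\[
u_n=\int_0^\infty\e^{-\lambda s}\int k^n_s(\cdot,y)g(y)\,m_n(\mathrm dy)\dd s
\]
converge boundedly and pointwise to the function $u$ defined in the same way from $k'$ and $m$. They satisfy
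\begin{equation}\label{resolvent}
\int(\nabla u_n\cdot\nabla\chi+\lambda u_n\chi-g\chi)\Psi_n^2\dd x=0,\qquad\chi\in\cF^{\Psi_n}.
\end{equation}
Taking $\chi=u_n$ shows that $\Psi_nu_n$ and $\Psi_n\nabla u_n$ are bounded in $L^2$. The $\Psi_n$ are locally uniformly bounded below, so $u_n\to u$ weakly in $H^1_{\rm loc}$. Since $\Psi_n\to\Psi$ in $L^2_{\rm loc}$, we get $\Psi_n\nabla u_n\to\Psi\nabla u$ in distributions, hence weakly in $L^2$. Therefore $u\in\cF^\Psi$, and \eqref{resolvent} passes to the limit for $\chi\in C_c^\infty$. By density, $u$ is the resolvent of $g$ for $\cE^\Psi$. Uniqueness of Laplace transforms gives $k'=k$. So the finite-dimensional distributions of $X$ converge, and \eqref{moments} gives tightness.

\smallskip\noindent{\sc Step 2.} Put $Y_n=(W_n,\nabla\log\Psi_n)$, and let $n=\infty$ refer to the limit. Given $\vep>0$, choose $R$ and $\delta\in(0,t)$ such that, for all $n\leq\infty$, the path leaves $B=B(0,R)$ by time $t$ with probability at most $\vep$, and $\E^{\Psi_n}_{x_n}[\int_0^\delta|Y_n|(X_s)\dd s]\leq\vep^2$. This is possible by tightness and Lemma~\ref{lem:kato}. For $s\in[\delta,t]$, we have $k^n_s(x_n,\cdot)\leq L$ with $L$ independent of $n$. Choose continuous, compactly supported $g,g'$ such that
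\[
L(1+t)\int_B\big(|Y_n-g|+|\Psi_n^{-1}-g'|\big)\dd m_n<\vep^2
\]
holds for $n=\infty$. By Lemma~\ref{lem:prod} (2$\cc$), it also holds for all large $n$. For these $n$, with probability at least $1-C\vep$, $\xi_n$ is within uniform distance $C\vep$ of
\[
\Big(X,\ \int_{\delta\wedge\cdot}^{\cdot}g(X_s)\dd s,\ g'(X_t)\Big).
\]
This is a continuous functional of the path and does not depend on $n$. So Step~1 implies that $\xi_n\to\xi$ in law.

\smallskip\noindent{\sc Step 3.} The random variables in \eqref{stab} are bounded in $L^2$ by Lemma~\ref{lem:kato}, \eqref{volume} and \eqref{moments}. Hence \eqref{stab} holds. As $x_n\to x$ is arbitrary, $Q^n_tf/\Psi_n\to Q_tf/\Psi$ locally uniformly for $f\in C_c$. Since the norms $\|Q^n_t\|$ are bounded, $Q^n\to Q$ weakly. The convergence is strong because
\begin{equation}\label{weakstrong}
\|Q^n_tf\|_2^2=\langle f,Q^n_{2t}f\rangle\to\langle f,Q_{2t}f\rangle=\|Q_tf\|_2^2.
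\end{equation}
The proof is complete.
\end{proof}

Taking a constant sequence of weights shows that $S_t(f/\Psi)$ is continuous for $f\in C_c$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:kato},
\begin{equation}\label{cont}
|S_t(f/\Psi)(x)|^2\leq C(t)\int k_t(x,y)f(y)^2\dd y.
\end{equation}
Every $f\in L^2\cup L^\infty$ is a limit of $C_c$ functions in $L^2(\e^{-|y|}\dd y)$. So the continuity extends to such $f$ by \eqref{cont} and \eqref{gauss}.

\subsection{Bounded potentials}
\begin{lem}\label{lem:bounded}
Let $h_\bi>0$ solve $(\Delta+V_\bi)h_\bi=\beta_\bi h_\bi$ with $0\leq V_\bi\in L^\infty$, and put $V=\sum_\bi V_\bi\circ\pi_\bi$. Then $Q_t=\e^{t(\Delta+V)}$. For all $x$, \eqref{SDE} holds, and for measurable $F\geq0$ on $C([0,t],\R^D)$,
\begin{equation}\label{girsanov}
\E^1_x\Big[\e^{\int_0^tV(X_s)\dd s}F(X)\Big]=\E^\Psi_x\left[\frac{\e^{A_t}\Psi(x)}{\Psi(X_t)}F(X)\right].
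\end{equation}
\end{lem}

\begin{proof}
Since $|a_\bi|=1$, the product rule gives $\Delta\Psi=(W-V)\Psi$. For $\chi\in C_c^\infty$, integration by parts then gives $q(\Psi\chi)=\int(|\nabla(\Psi\chi)|^2-V\Psi^2\chi^2)\dd x$. As $\nabla\log\Psi$ is bounded, $\Psi\cF^\Psi=H^1$ with equivalent norms. So the two closed forms agree, and $Q_t=\e^{t(\Delta+V)}$.

For $F=f(X_t)$ with $f\in C_c$, the two sides of \eqref{girsanov} thus agree a.e., and both are continuous in $x$. The Markov property extends the identity to cylinder functions, and hence to all $F$. Consequently $\PP^\Psi_x$ has the density $\Psi(X_t)\Psi(x)^{-1}\exp\{-\int_0^t(\Delta\Psi/\Psi)(X_s)\dd s\}$ with respect to $\PP^1_x$ up to time $t$. It\^o's formula for $W^{2,p}_{\rm loc}$ functions and Girsanov's theorem give \eqref{SDE}.
\end{proof}

\section{Proofs of the Feynman--Kac-type formulas}\label{sec:FK}
\subsection{Independence of the representing functions}
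Two-body convergence does not force the functions $h_{\bi,n}$ to converge, since one interaction has many representing pairs. The next proposition removes this obstacle.

\begin{prop}\label{prop:indep}
In the planar case, $Q$ does not change if a pair $(\beta_\bi,h_\bi)$ is replaced by another pair defining the same semigroup \eqref{FK2}.
\end{prop}

\begin{proof}
Call the two pairs $(\beta,h)$ and $(\beta',h')$, and mark with a prime the objects defined by the second.

\smallskip\noindent{\sc Step 1.} Put $\theta=h/h'$ and $b=\nabla\log h-\nabla\log h'$. The two-body forms coincide, so $\theta v\in\cF^{h'}$ for every compactly supported Lipschitz function $v$ on $\Cx$. Since $h'\nabla(\theta v)=h(\nabla v+vb)$, we have $\theta\in H^1_{\rm loc}$, $hb\in L^2_{\rm loc}$, and
\[
\int(|\nabla v+vb|^2-\beta'v^2)h^2\dd z=\int(|\nabla v|^2-\beta v^2)h^2\dd z.
\]
This is the identity
\begin{equation}\label{twobody}
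\int_\Cx\big(b\cdot\nabla g+(|b|^2+\beta-\beta')g\big)h^2\dd z=0
\end{equation}
for $g=v^2$. By polarization, \eqref{twobody} holds for every compactly supported Lipschitz $g$.

\smallskip\noindent{\sc Step 2.} Use orthogonal coordinates $x=(z,y)$ with $z=\pi_\bi x$. Write $\Psi=h(z)\Xi$ and $\Psi'=h'(z)\Xi$, and fix $\chi\in C_c^\infty(\Cx^N)$. For $\bj\neq\bi$, the affine map $y\mapsto\pi_\bj(z,y)$ is onto $\Cx$, and its linear part does not depend on $z$. Hence Lemma~\ref{lem:key} and H\"older's inequality give
\[
\sup_z\int\big(\chi^2\Xi^2+|\nabla(\chi^2\Xi^2)|\big)(z,y)\dd y<\infty.
\]
So $g(z)=\int\chi^2\Xi^2\dd y$ is Lipschitz with compact support. In particular $\Psi\chi b\in L^2$, and therefore $\theta\chi\in\cF^{\Psi'}$. Now $\Psi\chi=\Psi'\theta\chi$ and $W-W'=\beta-\beta'+2b\cdot\nabla_z\log\Xi$. By \eqref{form},
\begin{align*}
q'(\Psi\chi)-q(\Psi\chi)&=\int\big(2\chi b\cdot\nabla_z\chi+\chi^2|b|^2+(W-W')\chi^2\big)\Psi^2\dd x\\
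&=\int\big(b\cdot\nabla_z(\chi^2\Xi^2)+(|b|^2+\beta-\beta')\chi^2\Xi^2\big)h^2\dd x.
\end{align*}
This vanishes by Fubini's theorem and \eqref{twobody}. So the closed form $q'$ agrees with $q$ on a core of $q$, and hence extends $q$. By symmetry, $q=q'$.
\end{proof}

\subsection{Generalized ground states}
\begin{lem}\label{lem:harnack}
There are $t_0\in(0,1/2]$ and $C$ such that $S_tg(x)\leq CS_{t+1/2}g(x')$ whenever $g\geq0$, $|x-x'|\leq2$, and either $t\geq t_0$ or $g=0$ on $B(x,1)$.
\end{lem}

\begin{proof}
The operator $S_t$ has the a.e. symmetric density $s_t(x,y)=k_t(x,y)\E^\Psi_x[\e^{A_t}|X_t=y]$ with respect to $m$. For $t\leq1$, Jensen's inequality and Lemma~\ref{lem:kato} give
\[
\int\frac{s_t(x,z)^2}{k_t(x,z)}\,m(\mathrm dz)\leq\E^\Psi_x[\e^{2A_t}]\leq C.
\]
So by the Cauchy--Schwarz inequality, for all $x$ and a.e. $y$,
\[
s_{2t}(x,y)=\int s_t(x,z)s_t(y,z)\,m(\mathrm dz)\leq C\sup_z\sqrt{k_t(x,z)k_t(y,z)}.
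\]
By \eqref{gauss} and \eqref{volume}, $s_t$ satisfies an upper bound of the form \eqref{gauss} for $t\leq1$. So does the density $s_t^-$ defined with $-W$. Since $k_t^2\leq s_ts_t^-$, the lower bound follows as well. Thus \eqref{gauss} holds for $s_t$, $t\leq1$, with some constant $C_1\geq1$.

Put $t_0=1/(8C_1^2)$. For $t\leq t_0$, these bounds, \eqref{volume} and $|x'-y|^2\leq2|x-y|^2+8$ give
\[
\frac{s_t(x,y)}{s_{t+1/2}(x',y)}\leq Ct^{-D/2}\e^{-|x-y|^2/(2C_1t)}.
\]
The right side is bounded if $t=t_0$ or $|x-y|\geq1$. For $t>t_0$, apply the case $t=t_0$ to $S_{t-t_0}g$.
\end{proof}

\begin{prop}\label{prop:ground}
Theorem~\ref{thm:2} {\rm(4$\cc$)} holds in the planar and spatial cases.
\end{prop}

\begin{proof}
Formula \eqref{ground} implies $\|Q_t\|\leq\e^{\lambda t}$, so $\lambda\geq\en(Q)$ is necessary. For the converse we follow the Allegretto--Piepenbrink construction.

\smallskip\noindent{\sc Step 1.} Let $\lambda_n=\lambda+1/n$, and let $g_n$ be the indicator of a ball disjoint from $B(0,n+1)$. Put $u_n=c_n\int_0^\infty\e^{-\lambda_nt}S_tg_n\dd t$ with $c_n>0$. Then $u_n$ is positive, $u_n\in\cF^\Psi$, and
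\begin{equation}\label{weak}
\cE^\Psi(u_n,v)=\int(W-\lambda_n)u_nv\dd m
\end{equation}
for $v\in\cF^\Psi$ supported in $B(0,n)$. By Lemma~\ref{lem:harnack}, $u_n(x)\leq Cu_n(x')$ for $|x|<n$ and $|x-x'|\leq2$, with $C$ independent of $n$. So we can choose $c_n$ with $u_n(0)=1$. On each compact set, the $u_n$ with large $n$ are then uniformly bounded above and away from zero.

Take $v=\chi^2u_n$ in \eqref{weak}, with $\chi\in C_c^\infty$. Since $W\in L^1_{\rm loc}(m)$, this shows that $\nabla u_n$ is bounded in $L^2_{\rm loc}(m)$. Along a subsequence, $u_n\to u$ a.e. and $\nabla u_n\to\nabla u$ weakly in $L^2_{\rm loc}(m)$. The limit satisfies \eqref{weak}, with $\lambda$ in place of $\lambda_n$, for all bounded compactly supported $v\in\cF^\Psi$. Also, $0<u\leq C\inf_Bu$ a.e. on each unit ball $B$. Hence $\Phi=u\Psi$ is admissible.

\smallskip\noindent{\sc Step 2.} For $v$ as above, test the equation for $u$ with $v^2/u$. Since $|\nabla v|^2-\nabla u\cdot\nabla(v^2/u)=u^2|\nabla(v/u)|^2$, we get
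\[
q(\Psi v)=\int\big(|\nabla(v/u)|^2-\lambda(v/u)^2\big)\Phi^2\dd x.
\]
The map $v\mapsto v/u$ is a bijection between the bounded compactly supported elements of $\cF^\Psi$ and those of $\cF^\Phi$. Both sets are cores, so \eqref{ground} holds.

Finally, $Q_tf\geq\e^{t\Delta}f$ for $f\geq0$, by Lemma~\ref{lem:cone} (3$\cc$), Lemma~\ref{lem:bounded} and Proposition~\ref{prop:stab}. Letting $f$ increase to $\Phi$ in \eqref{ground} gives $\e^{t\Delta}\Phi\leq\e^{\lambda t}\Phi$. Testing against nonnegative $C_c^\infty$ functions and letting $t\searrow0$ gives $\Phi\in\cS_\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
Admissibility is Lemma~\ref{lem:key} (1$\cc$). With one factor, \eqref{FKN} is \eqref{FK2}; denote this semigroup by $T^{\beta,h}$. It does not change when $h$ is multiplied by a constant.

\smallskip\noindent(a)$\Rightarrow$(b). By the uniform boundedness principle, $\beta=\sup_n\en(V_n)<\infty$. Lemma~\ref{lem:cone} (2$\cc$) and Lemma~\ref{lem:bounded} give $\e^{t(\Delta+V_n)}=T^{\beta,h_n}_t$, and we may assume $\int_{B(0,1)}h_n=1$. By Lemma~\ref{lem:cone} (1$\cc$), a subsequence of $h_n$ converges to some $h\in\cS_\beta$. Proposition~\ref{prop:stab} gives $T=T^{\beta,h}$.

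\smallskip\noindent(b)$\Rightarrow$(a). Apply Lemma~\ref{lem:bounded} and Proposition~\ref{prop:stab} to the potentials \eqref{moll}.

\smallskip\noindent(a)$\Rightarrow$(c). By (b), $T$ is a strongly continuous self-adjoint semigroup. For bounded $V$, we have $\e^{a\cdot z}(\Delta+V)\e^{-a\cdot z}=\Delta+V+|a|^2-2a\cdot\nabla$, and $a\cdot\nabla$ is antisymmetric. This gives Davies' bound
\begin{equation}\label{davies2}
\|\e^{a\cdot z}\e^{t(\Delta+V)}\e^{-a\cdot z}\|\leq\e^{(\en(V)+|a|^2)t}.
\end{equation}
Both \eqref{davies} and the domination of $\e^{t\Delta}$ pass to weak limits.

\smallskip\noindent(c)$\Rightarrow$(a). We identify the closed form $q_T$ of $T$, set equal to $+\infty$ off its domain.

\smallskip\noindent{\sc Step 1.} By \eqref{davies} with $a=0$, $\|T_t\|\leq\e^{\beta t}$. Fix $\lambda>\beta$, and put $g(z)=\e^{-|z|}$ and $h=\int_0^\infty\e^{-\lambda t}T_tg\dd t\in L^2$. Then $h\geq(\lambda-\Delta)^{-1}g\geq cg$ for some $c>0$, and $T_th\leq\e^{\lambda t}h$. Hence
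\[
g_t:=\frac{h-\e^{-\lambda t}T_th}t=\frac1t\int_0^t\e^{-\lambda s}T_sg\dd s
\]
satisfies $0\leq g_t\leq h/c$ and converges to $g$ in $L^2$ as $t\searrow0$. Since $(h-\e^{-\lambda t}\e^{t\Delta}h)/t\geq g_t$, we get $h\in\cS_\lambda$ and $\mu_h\geq g$.

\smallskip\noindent{\sc Step 2.} Let $\nu_t$ be the symmetric finite measure on $\R^d\times\R^d$ with $\nu_t(O\times O')=\langle h\mathbf 1_O,T_t(h\mathbf 1_{O'})\rangle$. Define $\nu^0_t\leq\nu_t$ in the same way from $\e^{t\Delta}$. For $u\in L^2(h^2\dd z)$, set
\[
J_t(u)=\frac1{2t}\iint(u(x)-u(y))^2\,\nu_t(\mathrm dx,\mathrm dy),
\]
and define $J_t^0(u)$ likewise from $\nu^0_t$. Expanding the square gives
\[
t^{-1}\langle hu,hu-\e^{-\lambda t}T_t(hu)\rangle=\e^{-\lambda t}J_t(u)+\int u^2hg_t\dd z.
\]
By the spectral theorem and dominated convergence,
\begin{equation}\label{qT}
q_T(hu)+\lambda\|hu\|_2^2=\lim_{t\searrow0}J_t(u)+\int u^2hg\dd z.
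\end{equation}
Let $p_t$ be the kernel of $\e^{t\Delta}$. By \cite{BBM}, for each open cube $O$ and $u\in L^2(O)$,
\[
\lim_{t\searrow0}\frac1{2t}\iint_{O\times O}(u(x)-u(y))^2p_t(x-y)\dd x\dd y=\int_O|\nabla u|^2\dd z,
\]
where the right side is $+\infty$ if $u\notin H^1(O)$. So a finite limit in \eqref{qT} forces $u\in H^1_{\rm loc}$. Multiply by $\inf_Oh^2$, sum over a dyadic partition, and refine the partition. As $h$ is lower semicontinuous and $J_t\geq J^0_t$, this gives $\lim J_t(u)\geq\cE^h(u,u)$.

\smallskip\noindent{\sc Step 3.} We show that equality holds for $u\in C_c^\infty$. For such $u$, continuity of translations in $L^2$ gives $J^0_t(u)\to\cE^h(u,u)$. Apply \eqref{davies} to $f=h\mathbf 1_{B(0,R)}$, with $a$ equal to $\pm t^{-1/2}$ times a coordinate vector, and let $R\to\infty$. This shows that $t^{-2}\iint|x-y|^4\dd\nu_t$ is bounded for $t\leq1$. The total masses of $\nu_t$ and $\nu^0_t$ both tend to $\|h\|_2^2$. So the Cauchy--Schwarz inequality gives
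\[
0\leq J_t(u)-J^0_t(u)\leq\frac{\|\nabla u\|_\infty^2}{2t}\iint|x-y|^2\dd(\nu_t-\nu^0_t)\longrightarrow0.
\]

Since $q_T$ is closed and $C_c^\infty$ is dense in $\cF^h$, Steps 2 and 3 show that the generator of $T$ is that of $T^{\lambda,h}$ minus the bounded function $g/h$. Take $V_\vep$ from \eqref{moll} and put $V'_\vep=(\varrho_\vep*g)/(\varrho_\vep*h)$. Then $0\leq V'_\vep\leq\min\{V_\vep,1/c\}$ and $V'_\vep\to g/h$ a.e. Since $\e^{t(\Delta+V_\vep)}\to T^{\lambda,h}_t$ strongly, with norms at most $\e^{\lambda t}$, the Dyson series gives $\e^{t(\Delta+V_\vep-V'_\vep)}\to T_t$ strongly. This proves (a).

\smallskip
The range of $\beta$ in \eqref{FK2} is given by Proposition~\ref{prop:ground}. In particular, interactions with bounded binding energies can be represented with a common $\beta$. The last assertion then follows from Lemma~\ref{lem:cone} (1$\cc$) and Proposition~\ref{prop:stab}.\qed

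\subsection{Proof of Theorem~\ref{thm:2}}
(1$\cc$) The first two assertions are Lemmas~\ref{lem:prod} and~\ref{lem:kato}. Let $\Psi_n$ be built from the functions $\varrho_{1/n}*h_\bi$. By Lemma~\ref{lem:bounded}, under $\PP^{\Psi_n}_x$ and for $s<t$, the variable $X_t-X_s-2\int_s^t\nabla\log\Psi_n(X_r)\dd r$ is centered Gaussian with covariance $2(t-s)\,\mathrm{Id}$, and is independent of $\{X_r;r\leq s\}$. Both properties pass to the limit by Proposition~\ref{prop:stab}. This proves \eqref{SDE}.

(2$\cc$) The semigroup was constructed in \eqref{form}. Proposition~\ref{prop:indep}, applied to one index at a time, shows that it depends only on the $T^\bi$.

Assume the left side of \eqref{univ}, and put $\beta=\sup_{\bi,n}\en(V_{\bi,n})<\infty$. Choose positive solutions of $(\Delta+V_{\bi,n})h_{\bi,n}=\beta h_{\bi,n}$ with $\int_{B(0,1)}h_{\bi,n}=1$. Every subsequence has a further subsequence along which $h_{\bi,n}\to h'_\bi\in\cS_\beta$ for all $\bi$. Lemma~\ref{lem:bounded} and Proposition~\ref{prop:stab} with one factor show that $(\beta,h'_\bi)$ represents $T^\bi$. The same results with all the factors show that $\e^{t(\Delta+V_n)}$ converges strongly to the semigroup defined by the pairs $(\beta,h'_\bi)$. That semigroup is $Q$, so the whole sequence converges.

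If instead $\e^{t(\Delta+V_n)}$ is known to converge weakly, then $\en(V_{\bi,n})\leq\en(V_n)$ is bounded. The same extraction identifies the limit as a semigroup \eqref{FKN}.

(3$\cc$) Continuity was shown after \eqref{cont}. The sequences exist by Lemma~\ref{lem:cone} (3$\cc$), and \eqref{path} follows from \eqref{girsanov} and \eqref{stab}.

(4$\cc$) This is Proposition~\ref{prop:ground}.\qed

\section{Proofs of the other properties}\label{sec:other}
\subsection{The binding energy}
We use the following case of a theorem of Sawyer and Wheeden \cite[Theorem~1]{SW} on the Riesz potential of order one, combined with the pointwise bound of $|v|$ by the potential of $|\nabla v|$. If weights $w_1,w_2$ on $\R^4$ satisfy $(\operatorname{diam}O)^2\av{w_1}{5/4}{O}\av{1/w_2}{5/4}{O}\leq\gamma$ for all cubes $O$, then, with a universal $C$,
\begin{equation}\label{SW}
\int v^2w_1\dd y\leq C\gamma\int|\nabla v|^2w_2\dd y,\qquad v\in C_c^\infty(\R^4).
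\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By scaling, it suffices to show that $\en(Q)\leq\e^{CN}$ when all $\en(T^\bi)\leq1$. By Theorem~\ref{thm:1} we may take $\beta_\bi=1$. In this proof all constants are universal. Put $r=\e^{-KN}$, with $K\geq30/c_0$ to be chosen. Disjoint pairs do not contribute to \eqref{PsiW}. So, indexing pairs without regard to order,
\[
|W|\leq N^2+\sum_{i,j,k\text{ distinct}}F_{ijk},\qquad F_{ijk}(x)=|\nabla\log h_{ij}|(\pi_{ij}x)\,|\nabla\log h_{ik}|(\pi_{ik}x).
\]

Fix $i,j,k$, and freeze all coordinates other than $y=(x_j,x_k)\in\R^4$. Then $w(y)=\Psi(x)^2$ is a constant times a product of $2N-3$ factors $(h_\bi\circ\pi_\bi)^2$. Let $O$ be a cube of diameter $\rho\leq r$. Each of these $\pi_\bi$ maps the uniform distribution on $O$ to a measure with density at most $C\rho^{-2}$ on a disc of radius $\rho$. Apply H\"older's inequality with $2N-3$ equal exponents, and then \eqref{highp} with $p=15(2N-3)\leq c_0\ell(\rho)$. This gives $\av{w}{15/2}{O}\leq C\inf_Ow$. Also, $F_{ijk}$ is a function of $x_j$ times a function of $x_k$, so \eqref{grad} gives $\av{F_{ijk}}{3/2}{O}\leq C\rho^{-2}(KN)^{-2}$. Since $2/3+2/15=4/5$,
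\begin{equation}\label{bump}
\rho^2\av{F_{ijk}w}{5/4}{O}\leq C(KN)^{-2}\inf_Ow.
\end{equation}

Let $O_0$ be a cube of diameter $r$, and put $w_1=F_{ijk}w\mathbf 1_{O_0}$ and $w_2=\max\{w,\inf_{O_0}w\}$. The hypothesis of \eqref{SW} holds with $\gamma=C(KN)^{-2}$. For cubes of diameter $\rho\leq r$, this follows from \eqref{bump}. For $\rho>r$, it follows from \eqref{bump} for $O_0$, because $\av{w_1}{5/4}{O}\leq(r/\rho)^{16/5}\av{w_1}{5/4}{O_0}$.

Choose smooth functions $\chi_l$ on $\R^4$, supported in cubes of diameter $r$, with $\sum_l\chi_l^2=1$ and $\sum_l|\nabla\chi_l|^2\leq Cr^{-2}$. For $v\in C_c^\infty(\Cx^N)$, apply \eqref{SW} to each $\chi_lv$, sum over $l$, and integrate over the frozen coordinates. We obtain
\[
\int F_{ijk}v^2\dd m\leq\frac C{(KN)^2}\int\big(|\nabla_{x_j}v|^2+|\nabla_{x_k}v|^2+r^{-2}v^2\big)\dd m.
\]
In the sum over $i,j,k$, each gradient term occurs at most $2N^2$ times. Hence
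\[
\int|W|v^2\dd m\leq CK^{-2}\cE^\Psi(v,v)+\big(N^2+CK^{-2}N\e^{2KN}\big)\int v^2\dd m.
\]
Choose $K$ with $CK^{-2}\leq1$. By \eqref{form}, $\en(Q)\leq N^2+N\e^{2KN}$.
\end{proof}

\subsection{The counterexamples}
\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(1$\cc$) Since $d\geq4$, we can define $\vep_n$ by $\int_{\vep_n}^{1/n}s^{3-d}\dd s=n^d$, and then $n\vep_n\to0$. With $\Gamma_n=n^{-1}\mathbb Z^d$, put
\[
\sigma_n=n^{-d}\sum_{a\in\Gamma_n}\varrho_{\vep_n}(\cdot-a),\qquad h_n=(1-\Delta)^{-1}\sigma_n,\qquad V_n=\sigma_n/h_n.
\]
These functions are smooth and periodic. The semigroup $T^n_t=\e^{t(\Delta+V_n)}$ satisfies $T^n_th_n=\e^th_n$ and $\|T^n_t\|\leq\e^t$. The mean of $h_n$ over a period cell is $1$. Comparing the lattice sum with an integral gives
\[
h_n\leq C+Cn^{-d}\big(\vep_n+\operatorname{dist}(\cdot,\Gamma_n)\big)^{2-d},
\]
so the mean of $h_n^2$ is bounded. Hence $h_n\to1$ weakly in $L^2_{\rm loc}$. By the spectral theorem, the maps $t\mapsto T^n_t$ are locally equicontinuous on $(0,\infty)$. So a subsequence converges weakly to an attractive interaction $T$. Suppose that $T$ is a semigroup. As in \eqref{weakstrong}, the convergence is then strong.

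Take $\eta\in C_c^\infty((\vep_n,1/(2n)))$ with $0\leq\eta\leq1$, $\eta=1$ on $[2\vep_n,1/(4n)]$ and $|\eta'(s)|\leq C/s$. Let $\omega_n$ be the periodization of the radial function
\[
z\longmapsto\int_{|z|}^\infty s^{3-d}\eta(s)\dd s\Big/\int_0^\infty s^{3-d}\eta(s)\dd s.
\]
For large $n$ the denominator is at least $n^d/C$. So the Laplacian of this function is bounded by $Cn^{-d}|z|^{2-d}$ and vanishes for $|z|\leq\vep_n$. It follows that the mean of $|\Delta\omega_n|^2$ is bounded, and the Poincar\'e inequality on the cells gives $\omega_n\to0$ in $H^1_{\rm loc}$.

For $\chi\in C_c^\infty$, put $\chi_n=(1-\omega_n)\chi$. Then $V_n\chi_n=0$, $\chi_n\to\chi$ in $L^2$, and $\Delta\chi_n\to\Delta\chi$ weakly in $L^2$. Passing to the limit in $T^n_t\chi_n=\chi_n+\int_0^tT^n_s\Delta\chi_n\dd s$ gives the same identity for $T$ and $\chi$. Hence $T_t=\e^{t\Delta}$. By \eqref{davies2}, $T^n_t\chi$ is also bounded in $L^2(\e^{2|z|}\dd z)$. So we may pass to the limit in $\int h_nT^n_t\chi=\e^t\int h_n\chi$. This yields $\int\chi=\e^t\int\chi$ for all $\chi$, a contradiction.

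(2$\cc$) In the plane, $h=\e^{-|z|}$ solves $(\Delta+|z|^{-1})h=h$. So $V=\min\{|z|^{-1},L\}-1$ has $\en(V)\leq0$ for every $L>1$. For three equal masses, take $h_\bi=h$ and $\beta_\bi=1$ in \eqref{PsiW}. Then $W-3$ is the sum of the cosines of the angles of the triangle $x_1x_2x_3$, so $W\geq4$. Integrating over the relative coordinates,
\[
\int\Big(\sum_\bi|\pi_\bi x|^{-1}\Psi^2-|\nabla\Psi|^2\Big)=\int W\Psi^2\geq4\int\Psi^2.
\]
By monotone convergence, $\en(\sum_\bi V\circ\pi_\bi)>0$ for large $L$. The potentials $n^2V(n\,\cdot)$ then have the required properties.
\end{proof}

\end{document}
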